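\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\st}{st}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Anick chains\\ and greedy factorisation of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko and Khoroshkin proved that the exponential generating function for
permutations avoiding a set of consecutive patterns is inverse to the signed
generating function for Anick chains. We give a short proof by cutting a
permutation greedily into pieces that contain a forbidden pattern. The cutting
can start at the first entry or at the second one, and a permutation is a chain
precisely when just one of these two cuttings leaves no remainder.
\end{abstract}

\maketitle

\section{Introduction}

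This note gives a simpler proof of the inversion formula $A(t)C(t)=1$ of
Dotsenko and Khoroshkin~\cite[Theorem~2]{DK10}. Here $A(t)$ enumerates
permutations avoiding a given set of consecutive patterns, and $C(t)$
enumerates, with signs, the permutation analogues of the chains of
Anick~\cite{Anick}. Call a permutation \emph{tiled} if nothing is left after one
repeatedly removes its shortest prefix containing a forbidden pattern, and let
$T(t)$ enumerate tiled permutations. The proof consists of the two identities
$$
T(t)A(t)=\frac1{1-t},\qquad C(t)=(1-t)T(t).
$$
The first records the removal process. The second holds because two such
processes, started one entry apart, make their cuts alternately until they cut
at the same place, and agree from then on.

The earlier proofs work with pairs formed by a chain and an avoiding
permutation. They first show that a chain determines the way its patterns are
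linked. They then shorten or extend the chain in each pair, and check that this
gives a sign-reversing involution~\cite{DK10} or an exact complex~\cite{DK13}.
The proof below needs neither step. No chain is ever multiplied by an avoiding
permutation, and the uniqueness of the linking comes out as a by-product. For
words, Gessel~\cite{Gessel} showed that the inverse series has coefficients $0$
and $\pm1$, and described them recursively, using the Goulden--Jackson cluster
theorem and a lemma of Greene. Iyudu and Vlassopoulos~\cite{IV} obtained the
values $0,\pm1$ from the bar complex. In our approach, that fact needs only the
first of the two identities.

Both tools that we use are known. The first identity is the standard
factorisation associated with a prefix code (see~\cite[Section~3.1]{BDPRR}). For
permutations, the pieces being removed are the ``quasi-avoiding'' permutations
used by Kitaev~\cite{Kitaev} to count non-overlapping occurrences. The sequence
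of cuts is the ``generalised Dyck path'' of~\cite[Section~3]{IV}, where it
locates the homology of the bar complex and is observed to list the ends of the
patterns in a chain. The same recursion computes syzygies over serial
rings~\cite{Gustafson}. Our contribution is the second identity, in the form of
Lemma~\ref{key}, and the resulting proof.

Section~\ref{main} contains the definitions and the whole proof, which relies on
no outside result. Section~\ref{examples} treats increasing patterns, words and
coloured permutations. The Appendix relates the argument to free resolutions.

\section{Blocks and chains}\label{main}

\subsection{Consecutive pattern avoidance}

In this section, a \emph{word} is a finite sequence of distinct numbers. Its
standardisation $\st(w)$ is the permutation whose entries are in the same
relative order. An \emph{occurrence} of a pattern $\pi$ in $w$ is a factor
$w_iw_{i+1}\ldots w_j$ with standardisation~$\pi$. All properties of words
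considered below depend only on the standardisation.

We fix a set $P$, possibly infinite, of patterns of length at least~$2$. A word
\emph{avoids} $P$ if no pattern from $P$ occurs in it. As in~\cite{DK10}, the
set $P$ is an antichain: none of its patterns occurs in another one. Let $a_n$
be the number of permutations of length $n$ avoiding $P$, and let
$A(t)=\sum_{n\ge0}a_nt^n/n!$.

\subsection{Greedy factorisation}

A \emph{block} is a word that does not avoid $P$, although all its proper
prefixes do. A word is \emph{tiled} if it is a concatenation of zero or more
blocks. Let $b_n$ be the number of tiled permutations of length $n$, and let
$T(t)=\sum_{n\ge0}b_nt^n/n!$.

\begin{proposition}[cf.~\cite{BDPRR,Kitaev}]\label{greedy}
We have $T(t)A(t)=1/(1-t)$.
\end{proposition}

\begin{proof}
A word avoiding $P$ has no prefix that is a block, and any other word has
exactly one. Hence every permutation is, in exactly one way, a tiled word
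followed by a word avoiding~$P$. Therefore $n!=\sum_p\binom np b_pa_{n-p}$.
\end{proof}

\subsection{Chains and series inversion}

We recall the chains of~\cite{DK10}, with the recursion in their definition
written out. The empty word is the only $0$-chain. For $k\ge1$, a
\emph{$k$-chain} is a word that can be written as a concatenation
$\tau_1\ldots\tau_k$ of \emph{tails} such that
\begin{itemize}
\item[-] $\tau_1$ is a single entry;
\item[-] each $\tau_i\tau_{i+1}$ contains exactly one occurrence of a pattern
from $P$, which starts in $\tau_i$ and ends at the last entry of $\tau_{i+1}$.
\end{itemize}
These conditions are equivalent to the following ones:
\begin{equation}\label{chain}
\text{$\tau_1$ is a single entry,\quad each $\tau_i\tau_{i+1}$ is a block,\quad
each $\tau_i$ avoids $P$.}
\end{equation}
Indeed, since $P$ is an antichain, a block is the same thing as a word with
exactly one occurrence, located at its end. The occurrence in a block
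$\tau_i\tau_{i+1}$ meets both factors precisely when both factors avoid~$P$.

For example, let $P=\{123\}$. The word $1\,|\,23\,|\,4$ is a $3$-chain; it is
not tiled, but becomes tiled when its first entry is deleted. For the $4$-chain
$1\,|\,23\,|\,4\,|\,56$ it is the other way round. The next lemma shows that
this is the general picture. We write $[S]$ for $1$ if the statement $S$ is
true, and for $0$ otherwise.

\begin{lemma}\label{key}
Let $w=w_1\ldots w_n$ be a nonempty word, and let $w'=w_2\ldots w_n$. Then
\begin{equation}\label{difference}
\sum_k(-1)^k\,[\text{$w$ is a $k$-chain}]
=[\text{$w$ is tiled}]-[\text{$w'$ is tiled}].
\end{equation}
\end{lemma}

\begin{proof}
For $0\le i\le n$, let $f(i)$ be the least $j$ such that $w_{i+1}\ldots w_j$
does not avoid~$P$. Put $f(i)=\infty$ if there is no such $j$, and
$f(\infty)=\infty$. Thus $w_{i+1}\ldots w_j$ is a block if and only if $j=f(i)$,
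and avoids $P$ if and only if $j<f(i)$. Define
$$
e_0=0,\qquad e_1=1,\qquad e_{k+2}=f(e_k).
$$
In this notation, the definitions read as follows:
\begin{itemize}
\item[(a)] $w$ is tiled if and only if $n$ is among $e_0,e_2,e_4,\ldots$;
\item[(b)] $w'$ is tiled if and only if $n$ is among $e_1,e_3,e_5,\ldots$;
\item[(c)] $w$ is a $k$-chain if and only if $e_0<\ldots<e_k=n<e_{k+1}$.
\end{itemize}
For (c), the first two conditions of~\eqref{chain} say that each $\tau_i$ ends
at position~$e_i$, and the third then says that $e_i<f(e_{i-1})=e_{i+1}$.

An occurrence lying after position $i+1$ also lies after position $i$, so $f$ is
weakly increasing. Since $e_0\le e_1\le e_2$, the sequence $(e_k)$ is weakly
increasing too. It takes finitely many values, so there is a least $m$ with
$e_m=e_{m+1}$. Applying $f$ repeatedly to this equality, we get
$$
e_0<e_1<\ldots<e_m=e_{m+1}\le e_{m+2}=e_{m+3}\le\ldots.
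$$
If $n=e_k$ with $k<m$, then $n$ appears in the sequence only once, and both
sides of~\eqref{difference} equal $(-1)^k$. Otherwise $w$ is not a chain, and
$n$ appears either at indices of both parities or not at all, so both sides
vanish.
\end{proof}

Let $c_{n,k}$ be the number of permutations of length $n$ that are $k$-chains.
Put $c_n=\sum_k(-1)^kc_{n,k}$ and $C(t)=\sum_{n\ge0}c_nt^n/n!$.

\begin{theorem}[Dotsenko and Khoroshkin~\cite{DK10}]\label{inversion}
We have $A(t)C(t)=1$.
\end{theorem}

\begin{proof}
A permutation $w$ of length $n\ge1$ is specified by choosing $w_1$ and $\st(w')$
independently. Summing~\eqref{difference} over all $w$ therefore gives
$c_n=b_n-nb_{n-1}$. As $c_0=b_0=1$, this means that $C(t)=(1-t)T(t)$, and
Proposition~\ref{greedy} completes the proof.
\end{proof}

By (c), a chain determines both $k$ and its tails, which is the uniqueness
statement~\cite[Lemma~1]{DK10}. In particular, the sum in~\eqref{difference} has
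at most one nonzero term, and we obtain a direct description of chains.

\begin{corollary}
A nonempty word $w$ is a chain if and only if exactly one of $w$ and $w'$ is
tiled. It is then a $k$-chain with $k$ even if $w$ is tiled, and with $k$ odd if
$w'$ is tiled.
\end{corollary}

\section{Examples}\label{examples}

\subsection{Case of the pattern $12\ldots a$}

Any two adjacent entries of a chain lie in a common occurrence, so all chains
for $P=\{12\ldots a\}$ are increasing. An increasing word is tiled if and only
if its length is divisible by~$a$. Lemma~\ref{key} and Theorem~\ref{inversion}
thus give the classical formula (see~\cite{GJ})
$$
\frac1{A(t)}=\sum_{j\ge0}\frac{t^{ja}}{(ja)!}
-\sum_{j\ge0}\frac{t^{ja+1}}{(ja+1)!}.
$$
For $a=2$, the greedy factorisation is the mirror image of Gessel's hook
factorisation~\cite{Hooks}. Here $T(t)=e^{-t}/(1-t)$, so $b_n$ is the number of
derangements, and our identity $c_n=b_n-nb_{n-1}$ becomes Euler's recurrence
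$b_n=nb_{n-1}+(-1)^n$.

\subsection{Case of words and coloured permutations}

The greedy factorisation and Lemma~\ref{key} do not use that the entries are
distinct numbers. They apply unchanged to words over a finite alphabet, with an
antichain of forbidden factors of length at least~$2$. In the ring of
noncommutative power series, let $\mathbf X$, $\mathbf A$ and $\mathbf T$ be the
sums of all letters, of all avoiding words and of all tiled words, and let
$\mathbf C$ be the signed sum of all chains. The greedy factorisation says that
$\mathbf{TA}=(1-\mathbf X)^{-1}$, that is,
\begin{equation}\label{words}
\mathbf A^{-1}=\mathbf T-\mathbf{XT}.
\end{equation}
Both $\mathbf T$ and $\mathbf{XT}$ are sums of distinct words. Hence all
coefficients of $\mathbf A^{-1}$ are $0$, $1$ or $-1$, which is the main theorem
of~\cite{Gessel} and Corollary~4.1 of~\cite{IV}. Lemma~\ref{key} adds that the
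right hand side of~\eqref{words} equals~$\mathbf C$.

For permutations with entries coloured in $r$ colours, the same arguments give
$T(t)A(t)=1/(1-rt)$ and $C(t)=(1-rt)T(t)$. So Theorem~\ref{inversion} holds for
coloured patterns as well, as stated in~\cite{DK10}.

\section{Appendix: a homological interpretation of the proof}

\subsection{The Gruenberg resolution}

In the case of words, let $R$ be the free associative algebra over a field, $J$
its augmentation ideal, and $I$ the ideal generated by the forbidden words.
Write $N_0\supseteq N_1\supseteq\ldots$ for the filtration
$$
R\supseteq J\supseteq I\supseteq JI\supseteq I^2\supseteq JI^2\supseteq\ldots.
$$
The quotients $N_k/N_{k+2}$, with the maps induced by the inclusions, form a
resolution of the trivial right $R/I$-module. This construction goes back to
Gruenberg~\cite{Gruenberg}. The module $I^j/I^{j+1}$ is free on the products of
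$j$ blocks, and $JI^j/JI^{j+1}$ is free on the same products preceded by a
letter. Thus \eqref{words} expresses the Euler characteristic of this
resolution. Lemma~\ref{key} says that the chains are what remains after
discarding the words that are generators in both an even and an odd degree.
Powers of $I$ also enter Govorov's formulas for $\operatorname{Tor}$, which give
another non-recursive description of chains; see~\cite[Section~2.2]{LSP}.

\subsection{The Anick-type resolution}

The sequence $(e_k)$ also shows that the complex of~\cite{DK10,DK13} is a
resolution. In degree $k$, that complex has a basis of permutations factored as
$\sigma\,|\,\lambda$, where $\sigma$ is a $k$-chain and $\lambda$ avoids~$P$.
The differential moves the last tail of $\sigma$ across the bar, and gives zero
if the new right factor does not avoid~$P$. The complex is therefore a direct
sum over the underlying permutations $w=\sigma\lambda$.

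Fix a nonempty $w$, and let $e_k$ and $m$ be as in the proof of Lemma~\ref{key};
note that $m\ge2$, as $e_2\ge2$. By the argument for (c), the prefix of $w$ of
length $p$ is a $k$-chain if and only if $k<m$ and $p=e_k$. The rest of $w$
avoids $P$ if and only if $e_{k+2}=\infty$. If $e_m$ is finite, no $k$ satisfies
both conditions, and the summand of $w$ is zero. If $e_m=\infty$, exactly
$k=m-1$ and $k=m-2$ do, and the differential maps the first basis element to the
second. In both cases the summand is exact, so only the empty permutation
contributes to homology. These pairs of basis elements are the orbits of the
involution of~\cite{DK10}.

\end{document}
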